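# Slow collisions of compact kinks in a modified Christ-Lee model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low velocity behavior of compact kink collisions in the modified Christ-Lee model. For the triple well potential of any order, we prove that two kinks with small velocity $v$ stay in contact for a time proportional to $v^{-1/3}$, and that their collision is never elastic. To leading order, the energy left in the internal modes is $v^4$ times an explicit almost periodic function of the contact time. It is always at least a constant times $v^{9/2}$. This includes the piece-wise quadratic potential, where the collision had been reported to be elastic. For kink-antikink pairs, with any of the vacuum structures, we prove that the collapse takes a time $\kappa^{-1}\ln(1/v)+O(1)$, where $-\kappa^2$ is a negative eigenvalue of the touching pair. The rigid superposition used in collective coordinates models reproduces neither time scale correctly.

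## I. Introduction

Collisions of topological kinks are a basic probe of non-integrable field theories in $1+1$ dimensions [1]. When the potential has corners at its minima, a kink reaches the vacua at a finite distance [2] and its linear spectrum is purely discrete [3]. Two such kinks exert no force on each other until they touch.

The collisions of compact kinks have been explored through simulations and collective coordinates. Hahne and Klimas treated piece-wise quadratic potentials [4,5], and reported that kink-kink scattering is elastic [4]. Hahne and Thibes [6] introduced a two-parameter family inspired by the Christ-Lee model. They found mostly elastic kink-kink collisions at the lowest order and excited outgoing kinks at higher orders, and they asked whether collective coordinates work for those higher orders. Other non-analytic potentials are studied in refs. [7,8].

Meanwhile, slow collisions have a rigorous theory for smooth potentials. The force between distant kinks has been justified [9,10]. Moutinho proved that the energy lost in a slow $\phi^6$ kink-kink collision is smaller than every power of $v$ [11]. Those proofs use exponential tails and a linear regime around the vacuum, and compact kinks have neither.

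In this work, we obtain asymptotic laws, with proofs, for the four collision sectors of ref. [6] at small velocity. For two kinks we find the force, the contact time, the outgoing velocity and the energy of each internal mode. The loss follows a power law, in contrast with the $\phi^6$ model, and it never vanishes. For a kink and an antikink we find the exact rate of collapse.

The strategy of an approximate solution followed by an energy estimate is that of refs. [11,12], and the monotonicity of the half-line momentum is used in ref. [11]. Accelerating profiles were used to compute kink forces by Manton [13]. The idea that a slow impact excites vibrations through the non-smoothness of the force goes back to Rayleigh [14]. The additional ingredient here is an energy estimate that tolerates the corners of the potential.

The paper is arranged as follows. Section II defines the model and its solutions. Sections III and IV collect the required properties of the static kinks and their internal modes. The collisions are treated in section V, and section VI contains our conclusions. Two appendices give the longer estimates.

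## II. Model

The field equation and the potential of ref. [6] are

$$
\phi_{tt}-\phi_{xx}+V'(\phi)=0,\qquad V(\phi)=\frac12\,\frac{\epsilon+|\phi|}{1+\epsilon}\,\big||\phi|^{2n}-1\big|, \tag{1}
$$

with $n\ge1/2$, $0\le\epsilon\le\infty$, and $V'=0$ at the corners. The true vacua are $\pm1$, together with $0$ when $\epsilon=0$.

By a solution we mean a locally Lipschitz function that satisfies (1) as a distribution. D'Alembert's formula shows that $\phi_t\pm\phi_x$ is Lipschitz along almost every line $x\pm t=\text{const}$. Hence the first derivatives have traces on timelike curves. Also, both they and $\phi_{tt}-\phi_{xx}$ vanish almost everywhere on each level set of $\phi$. The chain rule then gives

$$
\rho_t+p_x=0,\qquad p_t+\Sigma_x=0, \tag{2}
$$

where $\rho=\frac12(\phi_t^2+\phi_x^2)+V$, $p=-\phi_t\phi_x$ and $\Sigma=\rho-2V$.

Global solutions with the parity of our initial data exist. Indeed, after smoothing $V$, the local energy bound and d'Alembert's formula make the solutions locally equi-Lipschitz. A subsequence converges, and the remark on level sets identifies the limiting force at the corners. We do not assume uniqueness: our results hold for every solution with that parity.

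Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $n$ and $\epsilon$. The velocity $v$ is always below a threshold depending on these parameters.

## III. Static kinks

Let $K$ be the kink joining adjacent true vacua $\phi_-<\phi_+$. It solves $K'=\sqrt{2V(K)}$, varies only on $[0,L]$, and has mass $M=\int K'^2$. The zeros of $K'$ at $0$ and $L$ are simple.

It is useful to split $V=W+A$, where $W$ continues $V$ past $\phi_\pm$ without corners there:

- For the $(0,1)$ and $(-1,0)$ kinks at $\epsilon=0$, we take $W=\frac12(\pm\phi-|\phi|^{2n+1})$, respectively.
- For the $(-1,1)$ kink at $\epsilon>0$, we take $W=(\epsilon+|\phi|)(1-|\phi|^{2n})/(2+2\epsilon)$.

Then $A$ vanishes on $[\phi_-,\phi_+]$, and nearby it is comparable to the distance from this interval. The function $A':=V'-W'$ is locally bounded and vanishes on $(\phi_-,\phi_+)$. It is negative at and just below $\phi_-$.

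The stability potential $U=W''(K)$ is a finite measure on $[0,L]$. We write $\langle\cdot,\cdot\rangle$ for the product of $L^2(0,L)$, $\|\cdot\|$ for $L^2$ norms and $\|\cdot\|_1$ for the norm of $H^1(0,L)$. We also set

$$
\mathcal H=-\partial^2+U,\qquad \mathfrak a(f_1,f_2)=\int_0^L(f_1'f_2'+Uf_1f_2).
$$

There is $\vartheta\in(0,1/3]$ such that, for uniformly small $\zeta$ and a fixed Lipschitz function $f$,

$$
\begin{aligned}
\int_0^L\big[W(K+\zeta)-W(K)-W'(K)\zeta-\tfrac12U\zeta^2\big]&=O(\|\zeta\|_\infty^\vartheta\|\zeta\|_1^2),\\
\int_0^L f\,\big[W'(K+\zeta)-W'(K)-U\zeta\big]&=O(\|\zeta\|_\infty^\vartheta\|\zeta\|_1).
\end{aligned} \tag{3}
$$

To see this, split $W''$ into a Hölder function and a measure supported strictly between the vacua. Taylor's formula handles the first part. The second is a superposition of corners $(\phi-\phi_*)_+$. Each corner matters only within a distance $O(\|\zeta\|_\infty)$ of the point where $K=\phi_*$. There $K$ is linear and $\zeta$ is constant, up to errors $O(\|\zeta\|_\infty^{1/2}\|\zeta\|_1)$. The linear and constant parts give exactly the term containing $U$.

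Consequently, on the line or on the half-line $(0,\infty)$, the static energy of $\phi=K+\zeta$ is

$$
M+\tfrac12\mathfrak a(\zeta,\zeta)+G+O(\|\zeta\|_\infty^\vartheta\|\zeta\|_1^2),\qquad G=G_0+\int_0^LA(\phi). \tag{4}
$$

Here $G_0$ is the static energy outside $[0,L]$. Let $b$ be the largest value of $|\zeta|$ at an endpoint of $[0,L]$ adjacent to that outer region. Since $V\asymp|\zeta|$ there, integrating $(|\zeta|^{3/2})'$ gives

$$
b\lesssim G_0^{2/3}. \tag{5}
$$

## IV. Kink internal modes

### A. Modes of $(0,1)$ kinks

For $\epsilon=0$ we have $U=-n(2n+1)K^{2n-1}$ and $K(y)=y^2/4+O(y^4)$. The internal modes are the normalized Dirichlet eigenfunctions $\mathcal H\chi_k=\omega_k^2\chi_k$. The ground state is $\chi_0\propto K'$, with $\omega_0=0$.

We use the classical asymptotics for an $L^2$ potential [15, ch. 2]. With $m=k+1$,

$$
\omega_k^2=\frac{\pi^2m^2}{L^2}+\frac1L\int_0^LU\Big(1-\cos\frac{2\pi my}{L}\Big)dy+O(1/m).
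$$

Moreover, $\chi_k$ and $\chi_k'$ differ from $\sqrt{2/L}\sin(\pi my/L)$ and its derivative by $O(1/m)$ and $O(1)$. Our $U$ is bounded, monotone and negative, so

$$
\omega_k=\frac{\pi m}{L}-\frac{u}{m}+O(m^{-2}),\qquad u=-\frac1{2\pi}\int_0^LU>0,\qquad |\chi_k'(0)|\asymp m. \tag{6}
$$

For a uniformly small perturbation on the line, write $\zeta=\alpha K'+\zeta_\perp$ with $\langle\zeta_\perp,K'\rangle=0$. Then

$$
\|\zeta_\perp\|_1^2+G_0\lesssim\tfrac12\mathfrak a(\zeta,\zeta)+G_0+C|\alpha|^3. \tag{7}
$$

Indeed, subtract from $\zeta_\perp$ a smooth function of size $O(b)$, orthogonal to $K'$ and with the same end values. The spectral gap applies to the difference, so $\mathfrak a(\zeta_\perp,\zeta_\perp)\ge C^{-1}\|\zeta_\perp\|_1^2-Cb^2$. Integration by parts gives $\mathfrak a(K',K')=0$ and $\mathfrak a(K',\zeta_\perp)=O(b)$. Finally, we use (5) and $|\alpha|b\le\delta b^{3/2}+C_\delta|\alpha|^3$ with $\delta$ small.

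### B. The negative mode of a touching pair

For any of the kinks, consider $\mathcal H$ with the conditions $f'(0)=f(L)=0$. Zero is not an eigenvalue, because a null solution vanishing at $L$ is a multiple of $K'$, and $K''(0)\ne0$. On the other hand, $\mathfrak a(K',K')=0$, and $\mathfrak a\ge0$ on the codimension one subspace $f(0)=0$.

There is therefore exactly one negative eigenvalue $-\kappa^2$, and all the others are positive. We denote its positive normalized eigenfunction by $\chi_*$. Two cases are explicit:

- For $(n,\epsilon)=(1/2,0)$ and $(1,\infty)$, we have $U=-1$ and $L=\pi$, so $\kappa=\sqrt3/2$.
- For $(n,\epsilon)=(1/2,\infty)$, we have $U=-\delta(y-2)$ and $L=4$, so $\tanh4\kappa=2\kappa$ and $\kappa\approx0.479$.

## V. Kink collisions

The supports first touch at $t=0$. Up to $\phi\to-\phi$, the initial conditions in every sector are

$$
\phi(0,x)=K(\gamma x),\qquad \phi_t(0,x)=v\gamma K'(\gamma x),\qquad x>0, \tag{8}
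$$

with $\gamma=(1-v^2)^{-1/2}$. The field is odd in $x$ for two kinks and even for a kink and an antikink. We work on $x>0$, where the energy is $E=M\gamma$.

### A. Kink-kink collisions in the $(-1,0)+(0,1)$ sector

Here $\epsilon=0$ and $\phi(t,0)=0$. The momentum $P=\int_0^\infty p\,dx$ obeys $\dot P=\frac12\phi_x(t,0)^2$. We measure inelasticity by

$$
D(t)=\gamma(E-vP)-M=\frac\gamma2\int_0^\infty(\Pi^2+B^2)\,dx,\qquad \dot D=-\frac{\gamma v}{2}\phi_x(t,0)^2, \tag{9}
$$

where $\Pi=\phi_t+v\phi_x$ and $B=\phi_x/\gamma-\sqrt{2V}$. This is the excess energy in the rest frame of an elastically reflected kink. It vanishes exactly when the field is such a kink. It also determines the outgoing velocity of the center of energy, $P/E=v-D/(M\gamma^2v)$.

Define

$$
T_0=\frac{2\sqrt\pi\,\Gamma(1/3)}{3\,\Gamma(5/6)}\Big(\frac{12M}{v}\Big)^{1/3},\qquad
S(T)=\sum_{k\ge1}S_k(T),\qquad S_k(T)=\frac{\chi_k'(0)^2}{2\omega_k^6}\sin^2\frac{\omega_kT}{2}.
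$$

**For every $n\ge1/2$ and all sufficiently small $v$, there is a time $T=T_0+O(v^{1/3})$ such that every odd solution has the following properties.**

1. For $0\le t\le T$, the field is $K(x+d_0(t))+O(v^{4/3})$ in $H^1(0,\infty)$, where
$$
M\ddot d_0=-d_0^2/8,\qquad d_0(0)=0,\qquad \dot d_0(0)=v.
$$
2. At the end of the contact,
$$
\sqrt{D(T)}=v^2\sqrt{S(T_0)}+O(v^{7/3}),\qquad v^{9/2}\lesssim D(T)\lesssim v^4. \tag{10}
$$
3. For all $t\ge T$ we have $0<D(t)\le D(T)$, so the collision is never elastic. The field is $K(\gamma(x-x_K(t)))+O(v^2)$ in $H^1(0,\infty)$, with $x_K(T)=O(v^2)$ and $\dot x_K=v+O(v^2)$.
4. Throughout any time interval of length $o(v^{-2})$ after $T$,
$$
D=v^4\big(S(T_0)+o(1)\big),\qquad P/E=v-\frac{S(T_0)}{M}v^3+o(v^3).
$$
In the outgoing rest frame, the $k$-th mode carries the energy $v^4(S_k(T_0)+o(1))$. The energy outside the kink support is $o(v^4)$.

The function $S$ is almost periodic, has positive mean, and vanishes at $0$. Hence the exponent $4$ is attained, while $D(T)/v^4$ oscillates without a limit as $v\to0$.

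For $n=1/2$ we have $M=\pi/8$, $\omega_k^2=k(k+2)$ and

$$
S(T)=\frac1\pi\sum_{k\ge1}\frac{(k+1)^2}{k^3(k+2)^3}\sin^2\frac{\sqrt{k(k+2)}\,T}{2},
$$

whose mean is $(2\pi^2-3)/(192\pi)$. To leading order, at most a fraction $0.29\,v^2$ of the kinetic energy is lost, and it remains inside the kinks. This is consistent with the absence of visible radiation in refs. [4,6].

We now prove these statements, writing $\mu=v^{1/3}$.

#### 1. The contact stage

Let $g$ solve $\mathcal Hg=K'$ with $g(L)=g'(L)=0$. Green's identity with $K'$ and with $\chi_k$ gives

$$
g(0)=-2M,\qquad g=\beta K'-4M\sum_{k\ge1}\nu_k\omega_k^2\chi_k,\qquad \nu_k=\frac{\chi_k'(0)}{2\omega_k^4}=O(k^{-3}),
$$

where $\beta=\langle g,K'\rangle/M$.

Put $y=x+d$. The profile $K(y)+\lambda g(y)$ vanishes at $x=0$ when $\lambda=\Lambda(d):=-K(d)/g(d)$. The function $\Lambda$ is $C^2$ for small $d\ge0$, with $\Lambda(0)=\Lambda'(0)=0$ and $\Lambda''=1/(4M)+O(d)$. We define $d(t)$ by

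$$
q=d+\beta\Lambda(d),\qquad \ddot q=-\Lambda(d),\qquad q(0)=0,\qquad \dot q(0)=v.
$$

This is a conservative motion with acceleration $-q^2(1+O(q))/(8M)$. Thus $q$ rises to $(12Mv^2)^{1/3}(1+O(\mu^2))$. It returns to zero with $\dot q=-v$ at a time $T=T_0(1+O(\mu^2))$. Rescaling $q$ by $\mu^2$ and $t$ by $\mu^{-1}$ shows that $d=d_0+O(\mu^4)$.

Set $r=L-d$, $s=Lx/r$, $\sigma=\dot q^2-q^3/(8M)$ and $N=\lceil v^{-2}\rceil$. The Lorentz contraction is described by $h(s)=sK'(s)/2$, which obeys $\mathcal Hh=-K''$. Our approximate solution is $\Phi=1$ for $x\ge r$, and for $0\le x\le r$ it is

$$
\Phi=K(y)+\lambda g(y)+Z(t,s),\qquad Z=\dot q^2h(s)+\sum_{k=1}^N\nu_k\,(\sigma-v^2\cos\omega_kt)\,\chi_k(s). \tag{11}
$$

It is continuous and vanishes at $x=0$.

Let $w=\phi-\Phi$, extended by zero to $x<0$. Decompose it as $w=\alpha K'+w_\perp$ in the variable $y$. Let $G=\int_0^rA(\phi)\,dx+\int_r^\infty(\frac12\phi_x^2+V)\,dx$. Appendix A proves that, on $[0,T]$,

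$$
\mathcal E:=\|w_t\|^2+\|w_\perp\|_1^2+G+\mu^2\alpha^2\lesssim\mu^{14},\qquad v\int_0^Tw_x(t,0)^2dt\lesssim\mu^{14}. \tag{12}
$$

Since $\lambda=O(\mu^4)$, statement 1 follows.

#### 2. The energy left in the kink

At $t=T$ we have $d=\lambda=\dot\lambda=0$, $\dot d=-v$ and $\sigma=v^2$. Therefore

$$
\zeta:=\phi-K=v^2h+z_0+w,\qquad \Pi=z_1+O_{L^2}(\mu^7), \tag{13}
$$

where

$$
z_0=v^2\sum_{k=1}^N\nu_k(1-\cos\omega_kT)\chi_k,\qquad z_1=v^2\sum_{k=1}^N\nu_k\omega_k\sin(\omega_kT)\chi_k.
$$

We insert this in (9) and use (4). The remainder in (4) is now $O(v^6)$. Indeed, $|\zeta|\lesssim v^2y^{1/2}$, and the Taylor remainder of $W$ is $O(|\zeta|^3/y^2)$ by (A2) below. We obtain

$$
D/\gamma=\tfrac12\|\Pi\|^2+\tfrac12\mathfrak a(\zeta,\zeta)+G-v^2\langle K',\zeta'\rangle+\tfrac18Mv^4+O(v^6).
$$

Integration by parts gives $\mathfrak a(h,\zeta)=\langle K',\zeta'\rangle+O(b)$ and $\mathfrak a(h,h)=M/4$. Completing the square thus cancels the term $Mv^4/8$ and replaces $\zeta$ by $z_0+w$. The part $\alpha K'$ of $w$ contributes only $O(|\alpha|b)$. By (5) and (12), we have $(v^2+|\alpha|)b\lesssim\mu^{15}$. Hence

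$$
D(T)=\tfrac12\|z_1\|^2+\tfrac12\mathfrak a(z_0,z_0)+O\big(\mu^7(\|z_1\|+\|z_0\|_1)+\mu^{14}\big).
$$

The first two terms sum to $v^4\sum_{k\le N}S_k(T)$, and they control $\|z_1\|^2+\|z_0\|_1^2$. So $\sqrt{D(T)}=v^2\sqrt{S(T)}+O(\mu^7)$. The function $\sqrt S$ is Lipschitz, because $\sum_k\chi_k'(0)^2/\omega_k^4<\infty$. We may therefore replace $T$ by $T_0$, which gives the formula and the upper bound in (10).

#### 3. The modes cannot all return to rest

We claim that, for large $T$,

$$
S(T)\gtrsim T^{-3/2}. \tag{14}
$$

Put $\theta_m=\omega_{m-1}T$, $m_0=\lceil C_0\sqrt T\rceil$ and $j=\lfloor(m_0^3/(2uT))^{1/2}\rfloor\asymp T^{1/4}$. For $m_0\le m\le2m_0$, equation (6) gives

$$
\Delta_m:=\theta_m-2\theta_{m+j}+\theta_{m+2j}=-\frac{2uTj^2}{m(m+j)(m+2j)}+O(C_0^{-2}).
$$

For a large fixed $C_0$ and large $T$, it follows that $1/10\le|\Delta_m|\le2$. Now

$$
\Big|\sin\frac{\Delta_m}{2}\Big|\le\Big|\sin\frac{\theta_m}{2}\Big|+2\Big|\sin\frac{\theta_{m+j}}{2}\Big|+\Big|\sin\frac{\theta_{m+2j}}{2}\Big|.
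$$

Squaring and summing yields $\sum_{m=m_0}^{3m_0}\sin^2(\theta_m/2)\gtrsim m_0$. The corresponding weights in $S$ are comparable to $m_0^{-4}$, which proves (14).

Thus $v^2\sqrt{S(T_0)}\gtrsim\mu^{27/4}$. This dominates the error $\mu^7$ in (10) and completes statement 2.

#### 4. Late times

For $t\ge T$, equation (9) gives $D(t)\le D(T)\lesssim v^4$. Extend $\phi$ by zero to $x<0$, and from now on let $y=\gamma(x-v(t-T))$. Then $D$ is $\frac12\int\Pi^2dy$ plus the excess static energy of $\phi$ as a function of $y$.

The field is uniformly close to a translate of $K$. On an interval where $\delta\le K\le1-\delta$, this follows from Gronwall's inequality for $\phi_y=\sqrt{2V}+B$, after matching the points where the profiles equal $1/2$. Outside that interval, an excursion from the vacuum would add $\int\sqrt{2V}\,|d\phi|$ to the energy, which is too much.

The implicit function theorem now gives $X(t)$ such that $\zeta=\phi(\cdot+X)-K$ is orthogonal to $K'$. By (4), (5) and (7),

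$$
\|\zeta\|_{H^1(\mathbb R)}^2+G\lesssim D\lesssim v^4,\qquad b\lesssim v^{8/3}. \tag{15}
$$

Differentiating the orthogonality condition gives $|\dot X|\lesssim\|\Pi\|\lesssim v^2$, and (13) gives $X(T)=O(v^2)$. We set $x_K=v(t-T)+X/\gamma$.

Suppose that $D$ first vanishes at $t_1>T$. The field is then an exact outgoing kink, with $x_K(t_1)\ge0$. If $x_K(t_1)>0$, finite propagation speed makes $\phi$ vanish near $x=0$ shortly before $t_1$. Then $D$ is constant at those times, a contradiction.

So $x_K(t_1)=0$, which implies $t_1-T\lesssim v$. Moreover, $\phi(t_1-t,x)$ is an odd solution with the initial conditions (8), and (12) applies to it. Since $\Phi_x(t,0)=O(v^2)$ for $t\lesssim v$, we get

$$
D(T)=\frac{\gamma v}{2}\int_T^{t_1}\phi_x(t,0)^2dt\lesssim v^6+v^{14/3}.
$$

This contradicts $D(T)\gtrsim v^{9/2}$ and proves statement 3. Statement 4 is proved in appendix B.

### B. Kink-antikink collisions

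We now consider the sectors $(1,0)+(0,1)$ and $(0,1)+(1,0)$ for $\epsilon=0$, and the sector $(-1,1)+(1,-1)$ for $0<\epsilon\le\infty$. The corresponding profiles in (8) are the $(0,1)$, $(-1,0)$ and $(-1,1)$ kinks.

**For every $n\ge1/2$ there is $\delta>0$ such that, for small $v$, every even solution satisfies**

$$
\|\phi-K\|_{H^1(0,\infty)}+\|\phi_t\|\asymp v\,e^{\kappa t},\qquad 0\le t\le\kappa^{-1}\ln(\delta/v). \tag{16}
$$

The pair therefore takes a time $\kappa^{-1}\ln(1/v)+O(1)$ to move a fixed small distance from the touching configuration.

For the proof, write $\zeta=\phi-K=I\chi_*+\zeta_\perp$ with $\zeta_\perp\perp\chi_*$, and put $a=|I|+v$. We use energy conservation and (4), and argue as for (7) with the spectrum of section IV B. This gives

$$
\|\phi_t\|^2+C^{-1}\big(\|\zeta_\perp\|_1^2+G\big)\le\kappa^2I^2+Cv^2+C|I|^{2+\vartheta}. \tag{17}
$$

By continuity, $\zeta$ stays small and (17) stays valid for as long as $a$ is small. In particular, the left side of (16) is $O(a)$, and $b\lesssim a^{4/3}$.

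Testing the field equation with $\chi_*$ and using (3), we find

$$
\ddot I=\kappa^2I-\chi_*'(L)\zeta(L)-\int_0^L\chi_*A'(\phi)\,dx+O(a^{1+\vartheta}).
$$

Near $x=0$ we have $A'(\phi)\le0$, which is the favorable sign. Near $x=L$, put $\ell=L-x$. The condition $\phi\ge\phi_+$ requires $\ell^2\lesssim b+a\ell^{1/2}$, so $\ell\lesssim a^{2/3}$. Since $\chi_*\lesssim\ell$, this region contributes $O(a^{4/3})$. Therefore

$$
\ddot I\ge\kappa^2I-Ca^{1+\vartheta}.
$$

Let $J_\pm=\dot I\pm\kappa I$. Initially $I=O(v^2)$ and $J_\pm\asymp v$, with both $J_\pm$ positive. As long as $\dot I>0$ and $J_+\ge J_+(0)/2$, we have $a\asymp J_+$, and so

$$
\dot J_\pm\ge\pm\kappa J_\pm-CJ_+^{1+\vartheta}.
$$

Thus $J_+$ increases and $J_-\ge-CJ_+^{1+\vartheta}$. This gives $\dot I\ge J_+/4$, so both conditions persist while $a$ is small. Integrating the inequality for $J_+$ gives $J_+\gtrsim ve^{\kappa t}$, which is the lower bound in (16).

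Conversely, (17) shows that $\tilde I=I+C_1v\asymp a$ obeys $d\tilde I/dt\le\kappa\tilde I(1+C\tilde I^\vartheta)$ for a large fixed $C_1$. Integration gives $a\lesssim ve^{\kappa t}$, which completes the proof.

### C. Comparison with collective coordinates

Consider the rigid superposition $K(x+d)\mp K(d-x)$ of $(0,1)$ profiles, for any $n$. To leading order it equals $xd$ or $(x^2+d^2)/2$ on $0<x<d$. The energies in that interval are $3d^3/4$ and $d^3/2$, against $2d^3/3$ for the piece of free kink that it replaces.

The interaction energies per kink are thus $d^3/12$ for two kinks and $-d^3/6$ for a kink and an antikink. For $n=1/2$, they agree with the expansions of the effective potentials of ref. [4] after rescaling the field.

The true kink-kink force $d^2/8$ corresponds to the energy $d^3/24$. The superposition therefore doubles the force and shortens the contact time by a factor $2^{1/3}$. For a kink and an antikink it predicts a collapse time of order $v^{-1/3}$, whereas the true time is logarithmic.

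## VI. Conclusions

We obtained the low velocity laws of compact kink collisions for every order of the modified Christ-Lee potential.

Two kinks repel with the force $d^2/8$ and separate forever. The collision is inelastic at every sufficiently small velocity, including for $n=1/2$. The lost energy is given mode by mode by $v^4S_k(T_0)$, and it stays in the kinks until they are far apart.

A kink and an antikink instead collapse at the rate set by the negative mode of the touching pair. In both cases the rigid superposition fails at leading order, which answers the low velocity part of the question in ref. [6] for that ansatz.

Our results concern symmetric solutions, and the velocity threshold has not been made explicit. We have not determined whether the stored energy is radiated after times of order $v^{-2}$. The final outcome of the kink-antikink collapse, including its possible fractal dependence on $v$, also remains open.

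## Appendix A: Error estimate during the contact

Here we prove (12), with $y=x+d$.

### 1. The residual

On $[0,T]$, the equation for $q$ gives

$$
d=O(\mu^2),\quad \dot d=O(\mu^3),\quad \ddot d,\lambda=O(\mu^4),\quad \dot\lambda=O(vd),\quad \ddot\lambda=\frac{\sigma}{4M}+O(\mu^8).
$$

The first time derivatives of $\sigma$ and $\dot q^2$ are $O(\mu^7)$ and vanish at $t=0,T$. Their second derivatives are $O(\mu^8)$.

Since $\nu_k=O(k^{-3})$, the function $Z$ and its first derivatives are uniformly $O(\mu^6)$. Its second derivatives are $O(\mu^6)$ in $L^2$ and uniformly $O(\mu^6|\ln\mu|)$.

For $x<r$, define $R=\Phi_{tt}-\Phi_{xx}+W'(K)+U(\Phi-K)$, with $K$ and $U$ evaluated at $y$. We have $s_t=O(\mu^3)$, $s_{tt}=O(\mu^4)$, $s_x=1+O(\mu^2)$ and $\ddot d+\lambda=-\beta\ddot\lambda$. Hence

$$
R=\ddot\lambda\,(g-\beta K')(y)+\dot d^2K''(y)+Z_{tt}-Z_{ss}+U(y)Z+O_{L^2}(\mu^8).
$$

Replacing $y$ by $s$ costs $O(\mu^8)$. This is because $0\le y-s\le d$, the functions $g,K',K''$ are Lipschitz on $[0,L]$, $|U'|\lesssim1/y$ and $|Z|\lesssim\mu^6s$. By construction,

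$$
Z_{tt}+\mathcal HZ=-\dot q^2K''-\frac{\sigma}{4M}(g-\beta K')+O_{L^2}(\mu^8+v^2N^{-1/2}).
$$

The leading terms cancel, leaving $\|R\|\lesssim\mu^8$. Comparing (8) with (11) also gives $\mathcal E(0)\lesssim v^6$.

### 2. The energy identity

For $x<r$, the error obeys

$$
w_{tt}-w_{xx}+Uw+A'(\phi)=-R-\mathcal N(\phi-K),\qquad \mathcal N(\zeta)=W'(K+\zeta)-W'(K)-U\zeta.
$$

For $x>r$, it obeys $w_{tt}-w_{xx}+V'(\phi)=0$.

We multiply by $Yw$, where $Y=\partial_t+c\,\partial_x$ and

$$
c=2v+(\dot r-2v)\,x/r\quad(x\le r),\qquad c=\dot r\quad(x\ge r).
$$

This vector field follows the outer edge of the kink. Its value $2v$ at the origin is chosen to give a favorable sign to the terms arising there.

Let $\mathcal V=\frac12Uw^2+A(\phi)$ for $x<r$ and $\mathcal V=V(\phi)$ for $x>r$. Define

$$
F=\int_0^\infty\big(\tfrac12w_t^2+\tfrac12w_x^2+c\,w_tw_x+\mathcal V\big)\,dx.
$$

Put $w_r=w(t,r(t))$ and $\eta=(1-\dot r^2)\Phi_x(t,r^-)$. Integrating by parts on each side of $x=r$ gives

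$$
\begin{aligned}
\dot F={}&-v\,w_x(t,0)^2-\eta\,\dot w_r+\int_0^\infty\big[c_tw_tw_x-\tfrac12c_x(w_t^2+w_x^2)+c_x\mathcal V\big]dx\\
&+\int_0^r\big[\tfrac12(YU)w^2+A'(\phi)\,Y\Phi-(R+\mathcal N)\,Yw\big]dx.
\end{aligned} \tag{A1}
$$

We estimate these terms on an interval where $\mathcal E\le\mu^{14}|\ln\mu|$. Note that $\|w\|_1^2\lesssim\mathcal E/\mu^2$, $\|Yw\|\lesssim\mathcal E^{1/2}$ and $|w_r|\lesssim\mathcal E^{2/3}$.

*Quadratic terms and residual.* We have $c,c_x,c_t=O(\mu^3)$, $|YU|\lesssim\mu^3/y$ and $w^2\le x\|w\|_1^2$. So the first integral and the $YU$ term are $O(\mu\mathcal E)$. The $R$ term is $O(\mu^8\mathcal E^{1/2})$.

*Edge term.* Since $K'(L)=g'(L)=0$, we have $\eta=O(\mu^6)$ and $\dot\eta=O(\mu^6|\ln\mu|)$. Write $-\eta\dot w_r=-\frac{d}{dt}(\eta w_r)+\dot\eta w_r$. Both $\eta w_r$ and $\dot\eta w_r$ are $O(\mu^{15})$.

*The corner at $\phi=0$.* The field can be non-positive only for small $x$, and there $A'(\phi)\le0$. In this region

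$$
\Phi_x=\tfrac12y+O(y^2+\mu^6),\qquad \Phi_t=\tfrac12\dot d\,x+O(vxy+\mu^5x),\qquad c=2v(1+O(x)).
$$

Since $|\dot d|\le v(1+O(\mu^2))$ and $y\ge x$, we get $Y\Phi\ge vx/4-C\mu^9$. The contribution of $A'(\phi)Y\Phi$ is therefore at most $C\int(C\mu^9-vx/4)_+dx\lesssim\mu^{15}$.

*The corner at $\phi=1$.* With $\ell=r-x$, we have

$$
1-\Phi\ge C^{-1}\ell^2-C\mu^6\ell,\qquad |w|\lesssim|\alpha|\ell+\mathcal E^{2/3}+\mathcal E^{1/2}\ell^{1/2}.
$$

Hence $\phi\ge1$ requires $\ell\lesssim\mu^{14/3}|\ln\mu|$. Because $Yy$ and $Ys$ are $O(v\ell)$, we also have $|Y\Phi|\lesssim\mu^3\ell^2+\mu^6|\ln\mu|\,\ell$. This region contributes $O(\mu^{15})$.

*The nonlinearity.* For $n=1/2$, $\mathcal N$ vanishes. For $n>1/2$, we use $K\asymp y^2$, together with $\big||1+z|^\theta-1\big|\le|z|$ for $0<\theta\le1$ when $n<1$. This gives

$$
|\partial_\zeta\mathcal N|\lesssim\min(1,|\zeta|/y^2). \tag{A2}
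$$

Split $\mathcal N=\mathcal N_0+\mathcal N_1$, where $\mathcal N_0=\mathcal N(\lambda g)$. The function $\psi=Z+w$ vanishes at $x=0$, so $|\psi|\le\Gamma y^{1/2}$ with $\Gamma=\|\psi_x\|\lesssim\mu^6+\mathcal E^{1/2}/\mu$. By (A2),

$$
|\mathcal N_1|\lesssim\Gamma d^2y^{-3/2}+\min(\Gamma y^{1/2},\Gamma^2/y).
$$

Integrating over $y\ge d$ gives $\|\mathcal N_1\|\lesssim\Gamma d+\Gamma^{5/3}\lesssim\mu^8+\mu\mathcal E^{1/2}$.

For the remaining part, homogeneity gives $\mathcal N_0=K^{2n}\Psi(z)$ with $z=\lambda g/K$. Here $|z|\lesssim d^2/y^2\le1$, $\Psi(0)=0$ and $|\Psi'(z)|\lesssim|z|$. Since $|Yz|\lesssim vd/y^2$,

$$
|\mathcal N_0|\lesssim d^4y^{4n-4},\qquad |Y\mathcal N_0|\lesssim vd^3y^{4n-4}.
$$

Also $|w|\lesssim|\alpha|y+\|w_\perp\|_1y^{1/2}$. As $n>1/2$, it follows that

$$
\int_d^Ly^{4n-4}|w|\,dy\lesssim|\alpha|+d^{-1/2}\|w_\perp\|_1.
$$

We now write

$$
-\int\mathcal N_0\,Yw=-\frac{d}{dt}\int\mathcal N_0w+\int(Y\mathcal N_0+c_x\mathcal N_0)\,w.
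$$

The two integrals on the right are $O(\mu^7\mathcal E^{1/2})$ and $O(\mu^8\mathcal E^{1/2})$, respectively.

### 3. Closing the estimate

Differentiating $M\alpha=\int wK'(y)\,dx$ gives $|\dot\alpha|\lesssim\mathcal E^{1/2}$. Define

$$
\tilde F=F+\eta w_r+\int\mathcal N_0w\,dx+\mu^2\alpha^2.
$$

We apply (7), noting that $|\alpha|^3\ll\mu^2\alpha^2$ and $\int c\,w_tw_x=O(\mu^2\mathcal E)$. Together with the bounds above, this gives

$$
\mathcal E\lesssim\tilde F+C\mu^{14},\qquad \frac{d\tilde F}{dt}+v\,w_x(t,0)^2\le C(\mu\mathcal E+\mu^{15}).
$$

Since $\mu T=O(1)$, Gronwall's inequality yields (12). For small $v$, this is stronger than the assumption $\mathcal E\le\mu^{14}|\ln\mu|$. By continuity, it holds on all of $[0,T]$.

## Appendix B: Internal modes after the collision

We use the rest frame coordinates $\tau=\gamma(t-T-vx)$ and $y=\gamma(x-v(t-T))$. In this appendix $p$, $\Sigma$ and $B=\phi_y-\sqrt{2V}$ refer to that frame, and constants may depend on the mode number $k$.

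The line $x=0$ becomes $y=-v\tau$, and we extend $\phi$ by zero to its left. By (2), the excess energy on a slice of constant $\tau\ge0$ is

$$
\tfrac12\int(\phi_\tau^2+B^2)\,dy=D(T+\tau/\gamma).
$$

The construction leading to (15) applies on these slices. It gives $X(\tau)$ and $\zeta$ with the same bounds, and $\dot X=O(v^2)$.

The function $\xi=\chi_k/K'$ obeys $(K'^2\xi')'=-\omega_k^2K'^2\xi$, and $K'^2\xi'$ vanishes at both ends. Hence $\xi$, $\xi'$ and $\xi''$ are bounded. We extend $\xi$ to a compactly supported function with the same property. With $Q(\phi)=\int_0^\phi\sqrt{2V}$, define

$$
I=-\int\big[Q(\phi)-Q(K(y-X))\big]\,\xi(y-X)\,dy,\qquad J=\int p\,\xi(y-X)\,dy.
$$

We need two linearizations, valid in $L^1_{\rm loc}$:

$$
Q(K+\zeta)=Q(K)+K'\zeta+O(v^4),\qquad V(K+\zeta)=V(K)+K''\zeta+O(v^4). \tag{B1}
$$

The second follows from the bound on $G$ in (15), as does the first outside $[0,L]$. Inside, at a distance $\ell$ from the nearest end, the first remainder is $O(\min(\zeta^2/\ell,|\zeta|^{3/2}))$. Also $|\zeta|\lesssim v^{8/3}+v^2\ell^{1/2}$. Treating $\ell\ge v^{4/3}$ and $\ell\le v^{4/3}$ separately bounds this remainder by $O(v^4)$. In particular,

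$$
I=-\langle\zeta,\chi_k\rangle+O(v^4),\qquad J=-\langle\phi_\tau(\cdot+X),\chi_k\rangle+O(v^4).
$$

To differentiate $I$ and $J$, we use the exact identities

$$
\partial_\tau Q(\phi)=-p-B\phi_\tau,\qquad \Sigma=\partial_yQ(\phi)-2V+\tfrac12(\phi_\tau^2+B^2).
$$

We also use (2), (B1), the orthogonality $\int K'^2\xi=0$, and the equation $K'\xi''+2K''\xi'=-\omega_k^2\chi_k$. The result is

$$
\dot I=J+O(v^4),\qquad \dot J=-\omega_k^2I+O(v^4)+O\big(\phi_x^2|_{x=0}\big).
$$

By (9), the last term has time integral $O(D(T)/v)=O(v^3)$. Therefore $|J+i\omega_kI|$ changes by only $O(v^4\tau+v^3)$.

It remains to pass from the slice $t=T$ to the slice $\tau=0$. On bounded intervals of $y$, they are a time $O(v)$ apart. On every slice of constant $t\ge T$, equation (9) gives $\|\phi_\tau\|_{L^2}+\|\Sigma\|_{L^1}\lesssim v^2$. We integrate $\phi_\tau$, and the momentum law tested against $\xi(y-X(0))$, across the wedge between the two slices. The resulting changes are $O(v^3)$, so (13) yields

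$$
I(0)=-\langle z_0,\chi_k\rangle+O(\mu^7),\qquad J(0)=-\langle z_1,\chi_k\rangle+O(\mu^7).
$$

Thus, for $\tau=o(v^{-2})$, the energy of the $k$-th mode is

$$
E_k=\tfrac12(J^2+\omega_k^2I^2)+o(v^4)=v^4\big(S_k(T_0)+o(1)\big).
$$

Finally, by (15), $\zeta$ differs on $[0,L]$ from a function with zero end values by $o(v^2)$ in $H^1$. Let $E_{\rm out}$ be the energy outside $X\le y\le X+L$. For every fixed $k_0$, equation (4) gives

$$
\sum_{k=1}^{k_0}E_k+E_{\rm out}-o(v^4)\le D\le D(T)=v^4\big(S(T_0)+o(1)\big).
$$

The series for $S$ converges uniformly in $T_0$. Letting $v\to0$ and then $k_0\to\infty$ proves statement 4.

## References

[1] N. Manton and P. Sutcliffe, *Topological Solitons* (Cambridge University Press, 2004).

[2] H. Arodź, Topological compactons, Acta Phys. Polon. B **33**, 1241 (2002).

[3] D. Bazeia, L. Losano, M. A. Marques and R. Menezes, From kinks to compactons, Phys. Lett. B **736**, 515 (2014).

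[4] F. M. Hahne and P. Klimas, Scattering of compact kinks, JHEP **01** (2024) 067, arXiv:2311.09494.

[5] F. M. Hahne and P. Klimas, Kink-antikink collisions in hyper-massive models, arXiv:2408.06991.

[6] F. M. Hahne and R. Thibes, Compact kinks in a modified Christ-Lee model, arXiv:2502.12850.

[7] O. N. Karpíšek, L. Rafaj and F. Blaschke, Scattering of kinks in coreless potentials, Prog. Theor. Exp. Phys. **2024**, 113A01.

[8] L. Rafaj, O. N. Karpíšek and F. Blaschke, Scattering of kinks in Frankensteinian potentials: Kinks as bubbles of exotic mass and phase transitions in oscillon production, arXiv:2603.04101.

[9] J. Jendrej, M. Kowalczyk and A. Lawrie, Dynamics of strongly interacting kink-antikink pairs for scalar fields on a line, arXiv:1911.02064.

[10] J. Jendrej and A. Lawrie, Dynamics of kink clusters for scalar fields in dimension 1+1, arXiv:2303.11297.

[11] A. Moutinho, On the kink-kink collision problem for the $\phi^6$ model with low speed, arXiv:2211.09749.

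[12] Y. Martel and F. Merle, Inelastic interaction of nearly equal solitons for the quartic gKdV equation, Invent. Math. **183**, 563 (2011).

[13] N. S. Manton, Forces between kinks and antikinks with long-range tails, arXiv:1810.03557.

[14] Lord Rayleigh, On the production of vibrations by forces of relatively long duration, with application to the theory of collisions, Phil. Mag. **11**, 283 (1906).

[15] J. Pöschel and E. Trubowitz, *Inverse Spectral Theory* (Academic Press, 1987).
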